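\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\px}{\partial_x}
\newcommand{\Zb}{\bar Z}
\newcommand{\be}{\mathbf e}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Generic Riemann Solutions for Radiative Euler Equations]
{A Short Proof of the Stability of Generic Riemann Solutions for Radiative Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng and Eun recently showed that the superposition of a weak rarefaction wave, a viscous contact wave and a radiative shock is asymptotically stable, up to a shift of the shock, for the one-dimensional radiative Euler equations. We give a short proof of their theorem, with the same hypotheses and conclusions.

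The proof stays within the method of $a$-contraction with shifts. The weighted Poincar\'e inequality is applied to the radiative energy, a local quantity, so that no Green's function is needed. In the variables of volume, velocity and entropy, the error terms obey one common bound, and the first-order energy estimate can be dropped. The shock profile is obtained from the contraction principle in place of geometric singular perturbation theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the radiative Euler equations on the line. In the Lagrangian mass coordinate they read
\begin{equation}\label{main}
\begin{cases}
v_t-u_x=0,\\
u_t+p_x=0,\\
\big(c_v\theta+\frac{u^2}{2}\big)_t+(pu)_x+q_x=0,\\
-\big(\frac{q_x}{v}\big)_x+\alpha vq+\beta(\theta^4)_x=0.
\end{cases}
\end{equation}
The unknowns are the specific volume $v>0$, the velocity $u$, the temperature $\theta>0$ and the radiative flux $q$. The gas is ideal and polytropic: $p=R\theta/v$ and $c_v=R/(\gamma-1)$. The constants $R,\alpha,\beta>0$ and $\gamma>1$ are fixed.

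Let the initial data $(v_0,u_0,\theta_0)$ tend to $(v_\pm,u_\pm,\theta_\pm)$ as $x\to\pm\infty$. We assume that the Riemann problem for the Euler equations with these two states has a generic solution, made of
\begin{itemize}
\item a $1$-rarefaction from $(v_-,u_-,\theta_-)$ to $(v_*,u_*,\theta_*)$, of strength $\delta_R=|v_*-v_-|$;
\item a $2$-contact from $(v_*,u_*,\theta_*)$ to $(v^*,u^*,\theta^*)$, of strength $\delta_C=|v^*-v_*|$;
\item a $3$-shock from $(v^*,u^*,\theta^*)$ to $(v_+,u_+,\theta_+)$, of strength $\delta_S=v_+-v^*>0$.
\end{itemize}
The two middle states have the same velocity and the same pressure $p^*$. The speed of the shock is denoted by $\sigma>0$.

\subsection{Viscous Approximation of Riemann Solutions}
Let $w_-<w_*<0$ be the values of $\lambda_1=-\sqrt{\gamma R\theta}/v$ at the two ends of the rarefaction. The fan $(v^r,u^r,\theta^r)(x/t)$ is the state on the rarefaction curve at which $\lambda_1$ equals the point of $[w_-,w_*]$ nearest to $x/t$. Its smooth version $(v^R,u^R,\theta^R)$, due to Matsumura and Nishihara \cite{MN}, is the state on that curve with $\lambda_1=w(1+t,x)$, where
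\[
w_t+ww_x=0,\qquad w(0,x)=w_0(x)=\tfrac{w_*+w_-}{2}+\tfrac{w_*-w_-}{2}\tanh x .
\]
It solves the Euler equations. We attach to it the flux $q^R=-\beta((\theta^R)^4)_x/(\alpha v^R)$.

For the contact, let $\Theta=\Theta_C(x/\sqrt{1+t})$ be the monotone self-similar solution of
\[
\Theta_t=d\,(\Theta^2\Theta_x)_x,\qquad d=\frac{4\beta(\gamma-1)p^*}{\alpha R^2\gamma},\qquad
\Theta_C(-\infty)=\theta_*,\quad \Theta_C(+\infty)=\theta^*;
\]
see \cite{HXY,WX}. The viscous contact wave is
\begin{equation}\label{contact}
v^C=\frac{R\Theta}{p^*},\qquad u^C=u^*+\frac{Rd}{p^*}\Theta^2\Theta_x,\qquad
\theta^C=\Theta,\qquad q^C=-\frac{4\beta p^*}{\alpha R}\Theta^2\Theta_x .
\end{equation}

The radiative shock $(v^S,u^S,\theta^S,q^S)(x-\sigma t)$ is the $C^2$ traveling wave of \eqref{main} from $(v^*,u^*,\theta^*,0)$ to $(v_+,u_+,\theta_+,0)$ with $v^S$ monotone and $v^S(0)=(v^*+v_+)/2$. Its existence and uniqueness are part of Lemma \ref{lem:S}. Given a shift $X(t)$, we evaluate the shock at $\xi=x-\sigma t-X(t)$ and form the composite wave
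\begin{equation}\label{composite}
\begin{aligned}
\tilde v&=v^r+v^C+v^S-v_*-v^*,&\qquad \tilde u&=u^r+u^C+u^S-u_*-u^*,\\
\tilde\theta&=\theta^r+\theta^C+\theta^S-\theta_*-\theta^*,& \tilde q&=q^C+q^S .
\end{aligned}
\end{equation}

\subsection{Main Result}
We give a new proof of the following result of Cheng and Eun \cite[Theorem 1.1]{CE}.

\begin{theorem}\label{thm:main}
For every $(v_-,u_-,\theta_-)\in\RR_+\times\RR\times\RR_+$ there are $\delta_0,\eps_0>0$ with the following property. Suppose that $(v_+,u_+,\theta_+)$ is joined to this state by a generic Riemann solution as above with $\delta_R+\delta_C+\delta_S\le\delta_0$, and that
\begin{equation}\label{data}
\sum_\pm\|(v_0-v_\pm,u_0-u_\pm,\theta_0-\theta_\pm)\|_{L^2(\RR_\pm)}
+\|(v_0,u_0,\theta_0)_x\|_{H^1(\RR)}<\eps_0 .
\end{equation}
Then \eqref{main} has a unique global solution with these data, and there is an absolutely continuous shift $X$ for which
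\begin{equation}\label{regularity}
\begin{gathered}
(v-\tilde v,u-\tilde u,\theta-\tilde\theta,q-\tilde q)\in C((0,\infty);H^1),\qquad
(v,u,\theta,q)_{xx}\in C((0,\infty);L^2),\\
q_{xxx}-q^S_{xxx}(\cdot-\sigma t-X(t))\in L^2(0,\infty;L^2),
\end{gathered}
\end{equation}
and
\begin{equation}\label{limit}
\lim_{t\to\infty}\ \sup_{x\in\RR}|(v-\tilde v,u-\tilde u,\theta-\tilde\theta,q-\tilde q)(t,x)|=0,
\qquad \lim_{t\to\infty}\dot X(t)=0 .
\end{equation}
\end{theorem}

\begin{remark}
As in \cite{CE}, every $\gamma>1$ is allowed, the three strengths are independent, and there is no zero-mass condition. Solutions are understood in the class of Proposition \ref{prop:local}. The shift constructed here is $C^1$ and solves a simpler equation than the one in \cite{CE}.
\end{remark}

For the radiative Euler equations, stability was known earlier for rarefactions \cite{Lin}, contact waves \cite{WX}, shocks \cite{LCG07,NPZ}, a contact wave with rarefactions \cite{Xie}, and two shocks \cite{FRX}. Shock profiles were constructed in \cite{LCG06}, and in \cite{LMS} for general systems with linear coupling.

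Patterns containing both a shock and a rarefaction became accessible through the method of $a$-contraction with shifts of Kang and Vasseur \cite{KV}, a weighted form of the relative entropy method \cite{Daf,DiP}. Kang, Vasseur and Wang used it for the barotropic and the full Navier--Stokes equations \cite{KVW23,KVW25}, and Guo, Li, Wu and Xu \cite{GLWX} for a gas with heat conduction only. Kwon, Meng and Vasseur \cite{KMV} give a streamlined account for a single shock of a strictly parabolic system. Cheng and Eun \cite{CE} carried the method over to \eqref{main}, which has no parabolic term. Theirs is the only earlier proof of Theorem \ref{thm:main} known to us, and we keep its framework of a weight, a shift and a Poincar\'e inequality.

\subsection{Main Difficulties and Simplifications}
The compression in the shock produces a bad quadratic term. The Poincar\'e inequality absorbs it only if the dissipation controls the derivative of some quantity with a good enough constant. Radiation dissipates the perturbation $r$ of the flux. The key idea of \cite{CE} is that $r$ is nearly the derivative of a smoothed temperature perturbation, which is built there from the Green's function of the linearized elliptic equation. We use instead the radiative energy
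\begin{equation}\label{n}
n=\beta\theta^4-\frac{q_x}{v},\qquad\text{for which}\qquad n_x=-\alpha vq
\end{equation}
holds exactly. This variable is classical; it appears in the profile analysis of \cite{LMS} and in the spectral analysis of \cite{NPZ}. Applying the Poincar\'e inequality to its perturbation removes the Green's function and the nonlocal remainders. The same variable gives the radiative dissipation by one integration by parts.

The rest of the argument is shortened in four ways.
\begin{enumerate}
\item In the variables $(v,u,s)$, with $s$ the entropy, the relative entropy identity takes one line. As in \cite{GKV,KMV}, the variation of the weight is a fixed multiple $K\delta_S$ of the shock strength, where \cite{CE} takes $\sqrt{\delta_S}$. Cubic and interaction terms in the shock layer then need no separate estimates. The same $K$ serves for the shift, and only one relation between constants, \eqref{match}, has to be checked.
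\item All residuals of the ansatz satisfy the single bound $C\min\{\delta,(1+t)^{-1}\}$, where $\delta$ is the total strength. They are therefore never separated in the energy estimates.
\item The second-order energy estimate does not need a first-order one, so the latter is omitted.
\item The slope of the shock profile solves a first-order equation with three singular points. We invert its linear part by an explicit integral and apply the contraction principle. This replaces the desingularization and the use of Fenichel's theorem in \cite{CE}.
\end{enumerate}
The contact wave requires a space-time estimate of the type found by Huang, Li and Matsumura \cite{HLM}, whose proof is omitted in \cite{CE}. We prove it by their method, with the rational weight $(1+t+x^2)^{-1}$ in place of a Gaussian.

No result of \cite{CE} is assumed. Beyond textbook facts, we quote only local existence, the existence of $\Theta_C$, and the convergence of the smooth rarefaction to the fan. Section \ref{sec:prelim} describes the three waves. Section \ref{sec:proof} reduces the theorem to an \emph{a priori} estimate, which is proved in Sections \ref{sec:zero} and \ref{sec:high}. The shock profile is constructed in the appendix.

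\medskip
\noindent$\bullet$ \textbf{Notation:} The constants $c,C>0$, and those implied by $O(\cdot)$, depend only on $(v_-,u_-,\theta_-)$ and $R,\gamma,\alpha,\beta$. Integrals without limits are over $x\in\RR$. We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_*=\|\cdot\|_{L^1}+\|\cdot\|_{L^\infty}$. We set
\[
\delta=\delta_R+\delta_C+\delta_S,\qquad \tau=1+t,\qquad \nu=\min\{\delta,\tau^{-1}\},\qquad W=(\tau+x^2)^{-1/2},
\]
and always assume that $\delta$ is small.

\section{Preliminaries}\label{sec:prelim}
Let $s=c_v\log\theta+R\log v$ and $Z=(v,u,s)$. We regard $\theta=v^{1-\gamma}e^{s/c_v}$ and $p=Rv^{-\gamma}e^{s/c_v}$ as functions of $(v,s)$. Both have positive definite Hessians. Hence so does the energy $H(Z)=c_v\theta+u^2/2$, whose gradient is $H'=(-p,u,\theta)$. With $n$ as in \eqref{n}, the system \eqref{main} is equivalent to
\begin{equation}\label{sys}
\cL_1(Z,q):=Z_t-JH''(Z)Z_x+\frac{q_x}{\theta}\be=0,\qquad
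\cL_2(Z,q):=n_x+\alpha vq=0,
\end{equation}
where $\be=(0,0,1)$ and $J$ is the symmetric matrix given by $J(z_1,z_2,z_3)=(z_2,z_1,0)$.

Coefficients will be frozen at $Z_-$. Let $\sigma_-=\sqrt{\gamma p_-/v_-}$, so that $\sigma=\sigma_-+O(\delta)$ and $w=-\sigma_-+O(\delta)$. Define
\[
\Gamma=\frac{\sigma_-}{2}p_{vv}(Z_-)=\frac{(\gamma+1)\sigma_-^3}{2v_-},\quad
B=\frac{4\beta(\gamma-1)\theta_-^4}{v_-},\quad
g_0=\frac{\alpha v_-^2\Gamma}{(\gamma-1)B},\quad
\mu=\frac{\alpha v_-}{4\beta\theta_-^4}.
\]
Here $\Gamma$ will measure the compression, $g_0$ the steepness of the shock, and $\mu$ the dissipation. They are related by
\begin{equation}\label{match}
\frac{\Gamma}{g_0}\Big(\frac{\alpha v_-}{B}\Big)^2=\frac{\alpha(\gamma-1)}{B}=\mu .
\end{equation}

The points $\pm\sigma_-t/2$ cut the line into three intervals, called $I_R,I_C,I_S$ from left to right. We show that each wave $j\in\{R,C,S\}$ has an envelope $\omega_j\ge0$ with
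\begin{equation}\label{env}
\sum_{k=1}^3|\px^kZ^j|+\sum_{k=0}^3|\px^kq^j|\le C\omega_j,\qquad
\|\omega_j\|_*\le C\delta,\qquad \|\omega_j\mathbf 1_{\RR\setminus I_j}\|_*\le C\nu .
\end{equation}

\subsection{Approximate Rarefaction Wave}
The next two lemmas are standard; compare \cite{MN,HXY,KVW25,Chen}.

\begin{lemma}\label{lem:R}
The rarefaction satisfies \eqref{env} with $\omega_R=u^R_x>0$. Moreover,
\[
|Z^R_t|\le Cu^R_x\le C\nu,\qquad \sum_{k=1}^3\|\px^kq^R\|_*\le C\nu .
\]
\end{lemma}
\begin{proof}
The state $Z^R$ is a smooth function of $w$, with $du^R/dw=2v^R/(\gamma+1)$. We have $w=w_0(y)$, where $x=y+\tau w_0(y)$. Put $L=1+\tau w_0'(y)$. Then $\px=L^{-1}\partial_y$, $0<w_x=w_0'/L\le C\nu$ and $w_{xx}=w_0''/L^3$. Each derivative of $w_0'$ is $O(w_0')$, so each derivative of $L$ is $O(L)$. It follows that $|\px^kw|\le Cw_0'/L^3\le Cw_x$ for $2\le k\le4$. Since $w_0'$ is comparable to $z=\delta_Re^{-2|y|}$,
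\[
\int\frac{w_0'}{L^3}\,dx=\int_\RR\frac{w_0'}{L^2}\,dy\le C\int_0^{\delta_R}\frac{dz}{(1+\tau z)^2}\le C\nu .
\]
For $k\ge1$, every term of $\px^kq^R$ contains $w_x^2$ or a higher derivative of $w$, which gives the last bound. Finally, outside $I_R$ we have $y\ge\sigma_-\tau/4$, so the $L^1$ and $L^\infty$ norms of $w_x$ there are at most $C\delta e^{-c\tau}$.
\end{proof}

We also use the fact that $\sup_x|Z^R(t,x)-Z^r(x/t)|\to0$ as $t\to\infty$; see \cite{MN} or \cite[Lemma 2.1]{KVW25}.

\subsection{Viscous Contact Wave}
\begin{lemma}\label{lem:C}
The contact wave satisfies \eqref{env} with $\omega_C=\delta\tau^{-1/2}e^{-cx^2/\tau}$. Moreover,
\[
|Z^C_t|+|q^C_x|+\tau^{-1/2}\omega_C\le C\delta W^2,\qquad
\sum_{k=0}^2\|\px^ku^C_t\|_*+\|(q^C_x/v^C)_x\|_{H^1}\le C\nu .
\]
\end{lemma}
\begin{proof}
The function $f=\Theta_C^2\Theta_C'$ solves $f'(y)=-yf/(2d\,\Theta_C^2)$. Hence $f(y)$ is $f(0)$ times a factor between $e^{-Cy^2}$ and $e^{-cy^2}$. As $\int_\RR f\,dy=O(\delta)$, we get $f(0)=O(\delta)$. Differentiating the equation for $f$ gives
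\[
|\partial_t^l\px^k\Theta|\le C\delta\tau^{-l-k/2}e^{-cx^2/\tau},\qquad 1\le 2l+k\le5 .
\]
All the assertions follow from this and \eqref{contact}.
\end{proof}

\subsection{Radiative Shock Wave}
The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:S}
The radiative shock exists, is unique, and is of class $C^3$. It satisfies
\begin{gather}
0<v^S_x=(v^S-v^*)(v_+-v^S)\big(g_0+O(\delta)\big)\le C\delta_S^2e^{-c\delta_S|\xi|},\label{slope}\\
Z^S_x=v^S_x\big((1,-\sigma_-,0)+O(\delta)\big),\qquad |q^S_x|\le C\delta v^S_x .\label{direction}
\end{gather}
If $|X(t)|\le\sigma_-t/8$, then \eqref{env} holds with $\omega_S=v^S_x$.
\end{lemma}

\subsection{Weighted Poincar\'e Inequality}
Write $\av f=\delta_S^{-1}\int v^S_xf$ for the mean of $f$ across the shock. The next lemma is the inequality of Kang and Vasseur \cite[Lemma 2.9]{KV} in the variable $x$.

\begin{lemma}\label{lem:P}
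For $f\in H^1(\RR)$,
\[
\int v^S_xf^2\le\delta_S\av f^2+\frac{1+C\delta}{2g_0}\|f_x\|^2 .
\]
\end{lemma}
\begin{proof}
Regard $f$ as a function of $y=(v^S-v^*)/\delta_S\in(0,1)$. By the Cauchy--Schwarz inequality and Fubini's theorem,
\begin{align*}
\av{f^2}-\av f^2&=\iint_{y_1<y_2}|f(y_2)-f(y_1)|^2\,dy_1dy_2\\
&\le\iint_{y_1<y_2}(y_2-y_1)\int_{y_1}^{y_2}f_y^2\,dy\,dy_1dy_2
=\frac12\int_0^1y(1-y)f_y^2\,dy .
\end{align*}
Now use $y_x=\delta_Sy(1-y)(g_0+O(\delta))$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We superpose the smooth waves in the variable $Z$:
\[
\Zb=Z^R+Z^C+Z^S-Z_*-Z^*,\qquad \bar q=q^R+q^C+q^S .
\]
The shock is always evaluated at $\xi=x-\sigma t-X(t)$. For a function $h$ of the state, put
\[
\bar h=h(\Zb),\qquad [h]=h(Z)-h(\Zb),\qquad h(Z|\Zb)=[h]-h'(\Zb)(Z-\Zb).
\]
The perturbations are
\[
U=Z-\Zb=(\phi,\psi,\zeta),\qquad V=(\phi,\zeta),\qquad \pi=[p],\qquad \chi=[\theta],\qquad r=q-\bar q .
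\]
Fix a smooth function $\underline Z$ equal to $Z_\pm$ for $\pm x\ge1$.

\begin{proposition}\label{prop:local}
If $Z_0-\underline Z\in H^2$ and $\inf v_0>0$, then \eqref{sys} has a unique solution with $Z(0)=Z_0$ and
\[
Z-\underline Z\in C([0,T_0];H^2)\cap C^1([0,T_0];H^1),\qquad q\in C([0,T_0];H^3),\qquad \inf v>0 .
\]
The time $T_0>0$ depends only on upper bounds for $\|Z_0-\underline Z\|_{H^2}$ and $1/v_0$.
\end{proposition}

This is the classical local theory of symmetric hyperbolic systems \cite{Kato}, \cite[Chapter 2]{Majda}; see \cite{IK} for hyperbolic-elliptic systems. Here $H''$ is a symmetrizer. The theory allows a nonlocal source that is bounded in $H^2$ and Lipschitz in $L^2$ on bounded sets, and $q_x/\theta$ is such a source. Indeed, the Lax--Milgram lemma and the equation $(q_x/v)_x=\alpha vq+\beta(\theta^4)_x$ give
\begin{equation}\label{elliptic}
\|q\|_{H^3}\le C\|\theta_x\|_{H^1},
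\end{equation}
where $C$ depends on bounds for $v$, $1/v$, $\theta$ and $\|Z_x\|_{H^1}$. Subtracting the weak formulations for two states shows that $Z\mapsto q$ is Lipschitz from $L^2$ to $H^1$ under the same bounds.

\subsection{Construction of Shift}
Let $K$ be the constant of Lemma \ref{lem:lead} below. The shift and the weight are
\begin{equation}\label{shift}
\dot X=K\av{\pi+\sigma_-\psi},\quad X(0)=0,\qquad\qquad a=1+K(v^S-v^*).
\end{equation}
Suppose that the solution exists on $[0,T]$. Since $(v^S)'$ and $(v^S)''$ are integrable, the right-hand side of the equation for $X$ is continuous on $[0,T]\times\RR$ and uniformly Lipschitz in $X$. So there is a unique solution $X\in C^1([0,T])$, and $|\dot X|\le C\|U\|_{L^\infty}$.

\subsection{Main Proposition: \emph{A Priori} Estimates}
The dissipation is measured by
\begin{gather*}
G^R=\int u^R_x|V|^2,\qquad G^C=\int W^2|U|^2,\qquad G^S=\int v^S_x|U|^2,\\
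D_0=G^R+G^S+\delta_S\dot X^2+\|r\|_{H^1}^2,\qquad
D=D_0+\|r_{xx}\|_{H^1}^2+\|U_x\|_{H^1}^2+G^C .
\end{gather*}

\begin{proposition}\label{prop:main}
There are $\eps,C>0$ such that, if a solution on $[0,T]$ satisfies
\begin{equation}\label{assume}
\delta\le\eps^2,\qquad \sup_{[0,T]}\|U\|_{H^2}\le\eps,
\end{equation}
then
\begin{equation}\label{apriori}
\sup_{[0,T]}\|U\|_{H^2}^2+\int_0^TD\,dt\le C\big(\|U(0)\|_{H^2}^2+\delta^{1/3}\big).
\end{equation}
In addition, on $[0,T]$,
\begin{gather}
\|U_t\|\le C,\qquad \|r\|_{H^1}\le C\big(\|U_x\|+\|U\|_{L^\infty}+\nu\big),\label{extra1}\\
\|\bar\theta-(\theta^R+\theta^C+\theta^S-\theta_*-\theta^*)\|_{L^\infty}\le C\nu .\label{extra2}
\end{gather}
\end{proposition}

\subsection{Global Well-Posedness and Asymptotic Stability}
We deduce Theorem \ref{thm:main}. By \eqref{data} and the exponential tails of the waves, $\|U(0)\|_{H^2}\le C(\eps_0+\sqrt{\delta_0})$. Choose $\eps_0$ and $\delta_0\le\eps^2$ so small that $\|U(0)\|_{H^2}^2$ and the right-hand side of \eqref{apriori} are at most $\eps^2/4$. By continuity, $\|U\|_{H^2}$ never reaches $\eps$. Then $1/v$ and $\|Z-\underline Z\|_{H^2}$ stay bounded on bounded time intervals. By Proposition \ref{prop:local} the solution is global and unique, and \eqref{apriori} holds with $T=\infty$.

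The function $\|U_x\|^2$ is integrable in time, and its derivative $-2\int U_{xx}\cdot U_t$ is bounded. So it tends to zero, and so do $\|U\|_{L^\infty}^2\le\eps\|U_x\|$ and $\dot X$. By \eqref{extra1}, $\|r\|_{L^\infty}\to0$. Since $Z^R-Z^r$ and $q^R$ tend to zero uniformly, \eqref{extra2} now gives \eqref{limit}.

The waves approach their end states exponentially in $x$, locally uniformly in $t$, and the fan is Lipschitz for $t>0$. Hence $(\bar v-\tilde v,\bar u-\tilde u,\bar\theta-\tilde\theta,\bar q-\tilde q)$ lies in $C((0,\infty);H^1)$, and $(\bar v,\bar u,\bar\theta,\bar q)_{xx}$ is continuous in $L^2$. As $(U,r)$ is continuous in $H^2$, the first line of \eqref{regularity} follows. Finally,
\[
\|q_{xxx}-q^S_{xxx}\|=\|(r+q^R+q^C)_{xxx}\|\le\sqrt D+C\nu\in L^2(0,\infty).
\]
This proves the theorem.\qed

\section{Zeroth-Order Estimates}\label{sec:zero}
From now on we assume \eqref{assume}. The number $\eps$ is chosen small after $K$ has been fixed, and constants do not depend on $\eps$, $\delta$ or $T$. In particular $|\dot X|\le\sigma_-/8$, so \eqref{env} holds for all three waves.

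\subsection{Wave Interaction Estimates}
Define the residuals by
\[
Q_1=\cL_1(\Zb,\bar q)+\dot XZ^S_x,\qquad Q_2=\cL_2(\Zb,\bar q).
\]
As in \cite{KVW25}, the interactions are small because the waves separate.

\begin{lemma}\label{lem:Q}
We have $\|Q_1\|_{L^1}+\|Q_1\|_{H^2}+\|Q_2\|_{H^1}\le C\nu$, and \eqref{extra2} holds.
\end{lemma}
\begin{proof}
Let $M(Z,q)$ be a smooth function of $Z$ times a nonempty product of components of $\px^kZ$ $(1\le k\le3)$ and $\px^kq$ $(0\le k\le3)$. Expanding the product gives
\[
\Big|M(\Zb,\bar q)-\sum_jM(Z^j,q^j)\Big|\le C\sum_j\omega_j\Big(|\Zb-Z^j|+\sum_{i\ne j}\omega_i\Big).
\]
The last bracket is bounded on $\RR$. On $I_j$ it is at most $C\nu$, because there $\Zb-Z^j$ is a signed sum of integrals of $Z^i_x$, $i\ne j$, over half-lines disjoint from $I_i$. Using \eqref{env} on $I_j$ and on its complement, we find
\begin{equation}\label{interaction}
\Big\|M(\Zb,\bar q)-\sum_jM(Z^j,q^j)\Big\|_*\le C\nu .
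\end{equation}
Apart from the linear term containing $Z_t$, the expressions $\px^k\cL_1$ $(k\le2)$ and $\px^k\cL_2$ $(k\le1)$ are sums of such $M$. It remains to evaluate $(\cL_1,\cL_2)$ on the single waves. The shock gives $(-\dot XZ^S_x,0)$. The rarefaction and the contact give
\[
\big(q^R_x\be/\theta^R,\ -(q^R_x/v^R)_x\big)\qquad\text{and}\qquad \big((0,u^C_t,0),\ -(q^C_x/v^C)_x\big),
\]
which Lemmas \ref{lem:R} and \ref{lem:C} bound as required. For \eqref{extra2}, apply \eqref{interaction} to $\theta'(Z)Z_x$ and integrate from $-\infty$.
\end{proof}

\subsection{Perturbation Equations and Error Terms}
Let $\omega=\omega_R+\omega_C+\omega_S$. Then $\omega\le C\delta$ and $\omega^2\le C\delta(u^R_x+W^2+v^S_x)$. With \eqref{assume} and \eqref{elliptic}, this gives
\begin{equation}\label{small}
|Z-Z_-|+|Z_t|+|Z_x|+\|Z_x\|_{H^1}+|\dot X|\le C\eps,\qquad \|\omega V\|\le C\eps\sqrt D .
\end{equation}
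We set
\[
\cR=\eps D+\nu^{4/3},
\]
and write $\cN$ for any function with $\|\cN\|\le C(\eps\sqrt D+\nu)$. We have $\nu\sqrt D\le\nu^{2/3}D+\nu^{4/3}$ and $\|U\|_{L^\infty}^4\le\eps^2D$. So Young's inequality yields
\begin{equation}\label{young}
\|\cN\|\sqrt D+\|\cN\|^2+\nu\|U\|_{L^\infty}\le C\cR .
\end{equation}

Let $h$ be a smooth function of $(v,s)$. Then $|[h]|\le C|V|$ and $[h]_x=h'(Z)U_x+[h']\Zb_x$. Differentiating once more and using \eqref{small}, we obtain
\begin{equation}\label{rule1}
\px^k[h]=h'(Z_-)\px^kU+\cN\quad(k=1,2),\qquad \omega\,\px^k[h]=\cN\quad(k=0,1,2).
\end{equation}
The Leibniz rule and the embedding $H^1\subset L^\infty$ give
\begin{equation}\label{rule2}
\|\px^k(h(Z)f)-h(Z)\px^kf\|\le C\eps\|f\|_{H^{k-1}}\quad(k=1,2).
\end{equation}

Put $\Pi=[H']=(-\pi,\psi,\chi)$. The first equation in \eqref{sys} gives
\begin{equation}\label{pert}
U_t=J\Pi_x-\Big(\frac{r_x}{\theta}+[\theta^{-1}]\bar q_x\Big)\be+\dot XZ^S_x-Q_1
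=JH''(Z)U_x-\frac{r_x}{\theta}\be+F_1 .
\end{equation}
Let $m=n-(\beta\bar\theta^4-\bar q_x/\bar v)$ be the perturbation of the radiative energy. Let $b=\beta(\theta+\bar\theta)(\theta^2+\bar\theta^2)$, so that $b\chi=\beta[\theta^4]$. Then \eqref{n} gives
\begin{equation}\label{m}
b\chi=m+\frac{r_x}{v}+F_2,\qquad m_x=-\alpha vr+F_3 .
\end{equation}
The remainders are
\[
F_1=J[H'']\Zb_x-[\theta^{-1}]\bar q_x\be+\dot XZ^S_x-Q_1,\qquad
F_2=[v^{-1}]\bar q_x,\qquad F_3=-\alpha\bar q\phi-Q_2 .
\]
Note that $H''$ depends only on $(v,s)$, and that $\|\dot X\omega_S\|^2\le C\delta D$. So \eqref{env}, \eqref{rule1} and Lemma \ref{lem:Q} show that
\begin{equation}\label{F}
\px^kF_1=\cN,\quad \px^kF_2=\cN\quad(k\le2),\qquad \px^kF_3=\cN\quad(k\le1).
\end{equation}

We can already prove \eqref{extra1}. The bound on $U_t$ follows from \eqref{pert} and \eqref{elliptic}. Eliminating $m$ from \eqref{m} gives $-(r_x/v)_x+\alpha vr=-\beta[\theta^4]_x+(F_2)_x+F_3$. Testing with $r$, we get $\|r\|_{H^1}\le C(\|U_x\|+\|\omega V\|+\nu)$, and $\|\omega V\|\le C\|U\|_{L^\infty}$.

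\subsection{Relative Entropy Method}
Let $\eta=H(Z|\Zb)$. This is $\bar\theta$ times the usual relative entropy, and it is comparable to $|U|^2$.

\begin{lemma}\label{lem:entropy}
We have
\begin{multline*}
\frac{d}{dt}\int a\eta+cG^R+\mu\|r\|^2+c\|r_x\|^2
+K\delta_S\av{\pi+\sigma_-\psi}^2+K\int v^S_x(\sigma_-\eta-\pi\psi)\\
\le\sigma_-\int v^S_x\,p(Z|\Zb)+C\cR .
\end{multline*}
\end{lemma}
\begin{proof}
The chain rule gives $\eta_t=\Pi\cdot U_t+(\Pi-H''(\Zb)U)\cdot\Zb_t$. By \eqref{pert}, this is
\[
\eta_t+(\pi\psi)_x=-p(Z|\Zb)\bar v_t+\theta(Z|\Zb)\bar s_t-\chi[\theta^{-1}]\bar q_x-\Pi\cdot Q_1
+\dot X\,\Pi\cdot Z^S_x-\frac{\chi r_x}{\theta}.
\]
Multiply by $a=1+O(\delta)$ and integrate. Since $a_x=Kv^S_x$ and $a_t=-(\sigma_-+O(\eps))a_x$, the left-hand side becomes
\[
\frac{d}{dt}\int a\eta+K\int v^S_x(\sigma_-\eta-\pi\psi)+O(\cR).
\]

\emph{The wave terms.} The entropy $s^R$ is constant. By Lemmas \ref{lem:C} and \ref{lem:S},
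\[
|\bar v_t-u^R_x+\sigma_-v^S_x|+|\bar s_t|+|\bar q_x-q^R_x|\le C\eps(v^S_x+W^2).
\]
The terms containing $q^R_x$ and $Q_1$ contribute at most $C\nu\|U\|_{L^\infty}\le C\cR$. By convexity, $p(Z|\Zb)\ge c|V|^2$. So the first four terms on the right contribute at most
\[
-cG^R+\sigma_-\int v^S_x\,p(Z|\Zb)+C\cR .
\]

\emph{The shift term.} By the Cauchy--Schwarz inequality, $|\dot X|\int v^S_x|U|\le D_0$. Hence \eqref{direction} and \eqref{shift} give
\[
\dot X\int a\,\Pi\cdot Z^S_x=-\dot X\int v^S_x(\pi+\sigma_-\psi)+O(\delta D_0)
=-K\delta_S\av{\pi+\sigma_-\psi}^2+O(\cR).
\]

\emph{The radiative term.} Let $\kappa=a/(b\theta)=(4\beta\theta_-^4)^{-1}+O(\eps)$. Since $|\kappa_x|\le C(\omega+|U_x|)$ and $|m|\le C(|V|+|r_x|)$, we have $\kappa_xm=\cN$. By \eqref{m}, \eqref{F} and \eqref{young},
\[
-\int\frac{a\chi r_x}{\theta}=\int(\kappa m)_xr-\int\kappa\Big(\frac{r_x}{v}+F_2\Big)r_x
=-\int\kappa\Big(\alpha vr^2+\frac{r_x^2}{v}\Big)+O(\cR).
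\]
This is at most $-\mu\|r\|^2-c\|r_x\|^2+C\cR$.
\end{proof}

\subsection{Leading-Order Estimates}
The weight controls the components of $U$ transverse to the shock direction $(1,-\sigma_-,0)$. Up to small errors, the remaining component is a multiple of $m$. The shift controls its mean, and radiation controls its derivative.

\begin{lemma}\label{lem:lead}
There is $K>0$, depending only on $Z_-$ and $R,\gamma,\alpha,\beta$, such that
\[
\sigma_-\int v^S_x\,p(Z|\Zb)+cG^S\le\frac{3\mu}{4}\|r\|^2+\frac K2\delta_S\av{\pi+\sigma_-\psi}^2
+K\int v^S_x(\sigma_-\eta-\pi\psi)+C\cR .
\]
\end{lemma}
\begin{proof}
In this proof, only the constants in $\cN$ and in front of $\cR$ may depend on $K$. Define $E\ge0$ by
\[
E^2=(\psi+\sigma_-\phi)^2+\zeta^2+r_x^2+\eps|U|^2 .
\]
Taylor expansion, with coefficients frozen at $Z_-$, gives
\[
\pi=-\sigma_-^2\phi+\frac{p_-}{c_v}\zeta+O(\eps|U|),\qquad
\eta=\frac{\psi^2}{2}+\frac{\pi^2}{2\sigma_-^2}+\frac{\theta_-\zeta^2}{2\gamma c_v}+O(\eps|U|^2).
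\]
Therefore
\[
\sigma_-\eta-\pi\psi=\frac{(\pi-\sigma_-\psi)^2}{2\sigma_-}+\frac{\sigma_-\theta_-\zeta^2}{2\gamma c_v}+O(\eps|U|^2)
\ge c_1E^2-C(r_x^2+\eps|U|^2)
\]
for some $c_1\in(0,\frac12]$. Since $v^S_x\le C\eps$, it follows that
\begin{equation}\label{transverse}
c_1\int v^S_xE^2\le\int v^S_x(\sigma_-\eta-\pi\psi)+C\cR .
\end{equation}

Now let $f=-m/B$. Since $b\chi=-B\phi+O(E)$, the two equations \eqref{m} give
\[
f=\phi+O(E),\qquad f_x=\frac{\alpha v_-}{B}\,r+\cN .
\]
By the first relation, $U=f\,(1,-\sigma_-,0)+O(E)$. Consequently
\[
\pi+\sigma_-\psi=-2\sigma_-^2f+O(E),\qquad \sigma_-p(Z|\Zb)=\Gamma f^2+O(|f|E+E^2).
\]
For a small $c>0$, Young's inequality then yields
\[
\sigma_-p(Z|\Zb)+c|U|^2\le\frac32\Gamma f^2+CE^2,\qquad
\av f^2\le C\av{\pi+\sigma_-\psi}^2+C\av{E^2}.
\]
By the second relation, Lemma \ref{lem:P} and \eqref{match},
\[
\Gamma\int v^S_xf^2\le\Gamma\delta_S\av f^2+\frac\mu2\|r\|^2+C\cR .
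\]
The last three inequalities give
\[
\sigma_-\int v^S_x\,p(Z|\Zb)+cG^S\le\frac{3\mu}{4}\|r\|^2
+C_1\Big(\delta_S\av{\pi+\sigma_-\psi}^2+\int v^S_xE^2\Big)+C\cR .
\]
Neither $c_1$ nor $C_1$ depends on $K$. Take $K=C_1/c_1$ and use \eqref{transverse}.
\end{proof}

Lemmas \ref{lem:entropy} and \ref{lem:lead} together with \eqref{shift} give the zeroth-order estimate
\begin{equation}\label{zero}
\frac{d}{dt}\int a\eta+cD_0\le C\cR .
\end{equation}

\subsection{Weighted Estimate for the Contact Wave}
The error $\cR$ contains $\eps G^C$. To bound $G^C$ we follow the idea of \cite{HLM}: one multiplier treats pressure and velocity, and another treats the entropy. Let $\rho=\tau^{-1/2}\arctan(x/\sqrt\tau)$, so that
\[
\rho_x=W^2,\qquad |\rho|\le C\tau^{-1/2},\qquad |\rho_t|\le C\tau^{-3/2}.
\]

\begin{lemma}\label{lem:W}
With $\cS=D_0+\|U_x\|^2+\tau^{-3/2}\|U\|^2+\cR$, we have
\[
cG^C\le\frac{d}{dt}\int\big(\rho\psi\pi+\tau W^2\zeta^2\big)+C\cS .
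\]
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:R}--\ref{lem:S}, $|\Zb_t|+|\bar q_x|\le C(u^R_x+v^S_x+\delta W^2)$. So \eqref{pert} and the identity $\pi_t=p'(Z)U_t+[p']\Zb_t$ give
\[
\psi_t=-\pi_x+O(F_0),\qquad
\pi_t=-\frac{\gamma p}{v}\psi_x-\frac{\gamma-1}{v}r_x+O(F_0),\qquad
\zeta_t=-\frac{r_x}{\theta}+O(F_0),
\]
where $F_0=(u^R_x+v^S_x+\delta W^2)|V|+|\dot X|v^S_x+|Q_1|$. We claim that
\begin{equation}\label{Werr}
\int F_0\big(|V|+\tau^{-1/2}|\psi|\big)+\tau^{-1/2}\int|Z_x||U|^2\le C\cS .
\end{equation}
For the first integral, use $u^R_x\le C/\tau$, $|\dot X|\int v^S_x|U|\le D_0$, Lemma \ref{lem:Q} and \eqref{young}. For the second, use $|Z_x|\le C\omega+|U_x|$, the bound $\tau^{-1/2}\omega\le C(\tau^{-3/2}+\delta W^2+v^S_x)$, and
\[
\tau^{-1/2}\int|U_x||U|^2\le\tau^{-1/2}\|U_x\|^{3/2}\|U\|^{3/2}\le\|U_x\|^2+\tau^{-2}\|U\|^6 .
\]

By \eqref{Werr} we have $\|(\rho\psi/v)_x\|^2\le C\cS$. Integration by parts and \eqref{Werr} then give
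\begin{align*}
\frac{d}{dt}\int\rho\psi\pi
&=\frac12\int\Big(W^2\pi^2+\Big(\frac{\gamma p\rho}{v}\Big)_x\psi^2\Big)+(\gamma-1)\int\Big(\frac{\rho\psi}{v}\Big)_xr+O(\cS)\\
&\ge c\int W^2(\pi^2+\psi^2)-C\cS .
\end{align*}
For the entropy, note that $\tau W^2\le1$ and $2(\tau W^2)_t=W^2-(xW^2)_x$. Hence
\[
\frac{d}{dt}\int\tau W^2\zeta^2=\frac12\|W\zeta\|^2+\int xW^2\zeta\zeta_x+2\int\Big(\frac{\tau W^2\zeta}{\theta}\Big)_xr+O(\cS).
\]
Here $|x|W^2\le W$ and $|(\tau W^2\zeta/\theta)_x|\le C(W|\zeta|+|U_x|+\omega|V|)$. So the right-hand side is at least $\frac14\|W\zeta\|^2-C\cS$. The lemma follows because $|U|^2\le C(\pi^2+\psi^2+\zeta^2)$.
\end{proof}

\section{Higher Order Estimates}\label{sec:high}
Differentiate the first equation in \eqref{m} and insert the second. By \eqref{rule1}, \eqref{rule2} and \eqref{F},
\begin{equation}\label{chi}
4\beta\theta_-^3\,\px^k\chi_x=\px^k\Big(\frac{r_{xx}}{v_-}-\alpha v_-r\Big)+\cN,\qquad k=0,1 .
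\end{equation}

\subsection{Second-Order Estimate}
\begin{lemma}\label{lem:top}
With $A=H''(Z)$, we have
\[
\frac{d}{dt}\int AU_{xx}\cdot U_{xx}+c\|r_{xx}\|_{H^1}^2\le C\cR .
\]
\end{lemma}
\begin{proof}
By \eqref{pert}, \eqref{rule2} and \eqref{F}, the function $Y=U_{xx}$ solves
\[
Y_t=JAY_x-\theta_-^{-1}r_{xxx}\be+\cN .
\]
The matrices $A$ and $AJA$ are symmetric, and their first derivatives are $O(\eps)$ by \eqref{small}. So the usual energy identity holds for $Y\in C([0,T];L^2)$, by Friedrichs' mollifier lemma. Also $\be\cdot AY=\theta'(Z)U_{xx}=\chi_{xx}+\cN$. Using \eqref{young}, and then \eqref{chi} with $k=1$, we get
\begin{align*}
\frac12\frac{d}{dt}\int AY\cdot Y&=-\frac1{\theta_-}\int r_{xxx}\chi_{xx}+O(\cR)\\
&=-\frac{1}{4\beta\theta_-^4}\Big(\frac{\|r_{xxx}\|^2}{v_-}+\alpha v_-\|r_{xx}\|^2\Big)+O(\cR).\qedhere
\end{align*}
\end{proof}

\subsection{Dissipation of the Fluid Variables}
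We use a compensating functional in the sense of Shizuta and Kawashima \cite{SK}. It is the linearization of the one in \cite{CE}; see also \cite{FRX}.

\begin{lemma}\label{lem:comp}
With $\ell=2\theta_-\zeta-p_-\phi$, we have
\[
\frac{d}{dt}\int(\psi_x\ell+\psi_{xx}\ell_x)+c\|U_x\|_{H^1}^2\le C\|r\|_{H^3}^2+C\cR .
\]
\end{lemma}
\begin{proof}
Let $k=0,1$. Recall that $v\,dp=R\,d\theta-p\,dv$ and $\theta\,ds=c_v\,d\theta+p\,dv$. From \eqref{rule1}--\eqref{pert} and \eqref{F},
\begin{gather*}
v_-\px^k\psi_t=\px^k(p_-\phi_x-R\chi_x)+\cN,\qquad
\px^k\ell_t=-\px^k(p_-\psi_x+2r_x)+\cN,\\
\px^k\ell_x=\px^k(p_-\phi_x+2c_v\chi_x)+\cN .
\end{gather*}
Therefore
\begin{align*}
\frac{d}{dt}\int\px^k\psi_x\,\px^k\ell&=\int\big(\px^k\psi_x\,\px^k\ell_t-\px^k\psi_t\,\px^k\ell_x\big)\\
&\le-c\|\px^k(\phi_x,\psi_x)\|^2+C\|\px^k(\chi_x,r_x)\|^2+C\cR .
\end{align*}
The formula for $\px^k\ell_x$ bounds $\px^k\zeta_x$ in terms of $\px^k(\phi_x,\chi_x)$ and $\cN$. Finally, \eqref{chi} gives $\|\chi_x\|_{H^1}^2\le C\|r\|_{H^3}^2+C\cR$.
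\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
Only \eqref{apriori} remains. Put $\mathcal A=\|U(0)\|_{H^2}^2+\int_0^T\cR\,dt$. Integrate \eqref{zero} and Lemma \ref{lem:top} in time. Since $\|U_x\|^2\le\|U\|\|U_{xx}\|$, we obtain
\[
\sup_{[0,T]}\|U\|_{H^2}^2+\int_0^T\big(D_0+\|r\|_{H^3}^2\big)dt\le C\mathcal A .
\]
The functionals differentiated in Lemmas \ref{lem:comp} and \ref{lem:W} are $O(\|U\|_{H^2}^2)$. So Lemma \ref{lem:comp} gives $\int_0^T\|U_x\|_{H^1}^2dt\le C\mathcal A$, and then Lemma \ref{lem:W} gives $\int_0^TG^Cdt\le C\mathcal A$. Since $\int_0^\infty\nu^{4/3}dt\le4\delta^{1/3}$, we arrive at
\[
\sup_{[0,T]}\|U\|_{H^2}^2+\int_0^TD\,dt\le C\Big(\|U(0)\|_{H^2}^2+\delta^{1/3}+\eps\int_0^TD\,dt\Big).
\]
The last integral is finite, and it is absorbed when $\eps$ is small.\qed

\appendix
\section{Proof of Lemma \ref{lem:S}}\label{app}
We drop the superscript $S$ and write $'=d/d\xi$ and $y=(v-v^*)/\delta_S$. For a traveling wave, the first three equations in \eqref{main} say that
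\[
u=u^*-\sigma(v-v^*),\qquad p=p^*-\sigma^2(v-v^*),\qquad q'=\sigma(c_v\theta'+pv')=\sigma\theta s' .
\]
Thus $\theta=pv/R$ and $q$ are quadratic polynomials in $v$. The polynomial $q$ vanishes at $v^*$, and at $v_+$ by the Rankine--Hugoniot condition. Reading off its leading coefficient, we get
\[
q=\Lambda(v-v^*)(v_+-v)=\Lambda\delta_S^2\,y(1-y),\qquad \Lambda=\frac{(\gamma+1)\sigma^3}{2(\gamma-1)} .
\]
This reduction is well known; see \cite{LCG06,CE}. It remains to solve the fourth equation.

\subsection{Existence}
We look for a solution of the form
\begin{equation}\label{ode}
y'=\delta_S\,y(1-y)g(y),\qquad y(0)=\tfrac12,
\end{equation}
with $g\in C^2([0,1])$ positive. Put $P(y)=\Lambda y(1-y)(1-2y)/v$ and $B_1(y)=-\beta\,d(\theta^4)/dv$. Then $q=\Lambda v'/g$ and $q'/v=\delta_S^3Pg$. After division by $v'$, the fourth equation in \eqref{main} becomes
\[
\delta_S^2(Pg)_y=\frac{\alpha\Lambda v}{g}-B_1 .
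\]
In $C^2([0,1])$ we have $B_1=B+O(\delta)$ and $\alpha\Lambda v=Bg_0+O(\delta)$. With $g=g_0+h$ and $\lambda=B/g_0$, the equation reads
\begin{equation}\label{fixed}
\lambda h+\delta_S^2Ph_y=\Psi(h):=\frac{\lambda h^2+\alpha\Lambda v-Bg_0}{g_0+h}+B-B_1-\delta_S^2P_y\,(g_0+h).
\end{equation}
The map $\Psi$ involves no derivative of $h$. It satisfies $\|\Psi(0)\|_{C^2}\le C\delta$, and its Lipschitz constant on a small ball $\|h\|_{C^2}\le\varrho$ is at most $C(\delta+\varrho)$.

Let $\Phi_z$ be the flow of the vector field $-\delta_S^2P$. It preserves $[0,1]$, because $P(0)=P(1)=0$. Gr\"onwall's inequality gives $\|\Phi_z\|_{C^2}\le Ce^{C\delta^2z}$ for $z\ge0$. Hence the operator
\[
(\mathcal Tf)(y)=\int_0^\infty e^{-\lambda z}f(\Phi_z(y))\,dz
\]
is bounded on $C^2([0,1])$, uniformly for small $\delta$. Since $\partial_z(f\circ\Phi_z)=-\delta_S^2P\,\partial_y(f\circ\Phi_z)$, an integration by parts in $z$ shows that $(\lambda+\delta_S^2P\partial_y)\mathcal Tf=f$. For a suitable $C$ and small $\delta$, the map $\mathcal T\Psi$ is a contraction of the ball $\|h\|_{C^2}\le C\delta$. Its fixed point solves \eqref{fixed}. Then \eqref{ode} defines a $C^3$ profile with $y$ increasing from $0$ to $1$.

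\subsection{Quantitative Estimates}
Equation \eqref{ode} and $\|g-g_0\|_{C^2}\le C\delta$ give \eqref{slope}, as well as $|v''|+|v'''|+|q|\le Cv'$. Both $Z$ and $q$ are smooth functions of $v$ with uniformly bounded derivatives, and $dq/dv=\sigma\theta\,ds/dv=O(\delta)$. This proves \eqref{direction} and the first two bounds in \eqref{env}. If $|X|\le\sigma_-t/8$, then $\xi\le-\sigma_-t/4$ outside $I_S$. By \eqref{slope},
\[
\|v'\mathbf 1_{\RR\setminus I_S}\|_*\le C\delta_Se^{-c\delta_St}\le C\nu .
\]

\subsection{Uniqueness}
This step serves only to identify the profile above with the one in the theorem. The argument is that of \cite{LMS,CE}. Let $v_c=(v^*+v_+)/2$. By \eqref{n}, any $C^2$ profile with monotone $v$ solves
\[
2\Lambda(v_c-v)v'=v(\beta\theta^4-n),\qquad n'=-\alpha vq .
\]
This planar system is smooth off the line $v=v_c$. Its equilibria over $v^*$ and $v_+$ are saddles, with Jacobian determinant $-\alpha v^2$, and their eigenvectors have nonzero $v$-components.

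Since $n$ is monotone, $q'=v(\beta\theta^4-n)$ has limits at $\pm\infty$. They vanish because $q$ is bounded, so $(v,n)$ tends to the two saddles. Moreover $v=v_c$ only at $\xi=0$: on an interval where $v=v_c$, the first equation would make $n$ constant, contrary to the second. For $\xi<0$ the profile is therefore the unstable branch of the first saddle that enters $v>v^*$, parametrized so as to reach $v_c$ at $\xi=0$. For $\xi>0$ it is determined in the same way by the stable branch of the second saddle.\qed

\end{document}
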